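\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\tmu}{\tilde{\mu}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[The Weil--Petersson distance up to a bounded error]{The Weil--Petersson distance up to a bounded error over a higher dimensional base}
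\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Weil--Petersson distance between any two points of the base of an algebraic family of Calabi--Yau manifolds, up to a bounded additive error. The dimensions of the fibers and of the base are arbitrary. The base is at finite Gromov--Hausdorff distance from a finite union of Euclidean cones, which is read off from the action of the local monodromies on the limiting holomorphic form. This is a sharp form of the finite distance criterion, and the analogue of Siegel's conjecture on locally symmetric spaces.

We also describe the distance from a fixed point up to an error tending to zero, and we identify the horofunction boundary with the link of the cone.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivations}
Consider a degeneration $\mathfrak X/S$ of Calabi--Yau $n$-folds whose discriminant is a simple normal crossing divisor $\bigcup_iE_i$, with monodromy logarithms $N_i$. For $\dim S=1$, Wang \cite{W} proved that a boundary point is at finite Weil--Petersson distance if and only if $NF^n_\infty=0$. He conjectured that over any base the condition is $N_iF^n_\infty=0$ for all $E_i$ through the point. Lee \cite{Lee} proved this outside a set of codimension two, and obtained partial results for threefolds at points lying on two divisors. Monnee \cite{Mo} has recently proved the conjecture. His argument bounds the length of a path in a small polydisc from below by a constant multiple of the variation of one function.

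These results decide whether a distance is finite, but they do not compute it. Much more is known for arithmetic quotients of symmetric spaces. Siegel conjectured that, on a Siegel set, the distances before and after taking the quotient differ by a bounded amount. This was proved by Ji \cite{Ji} and Leuzinger \cite{Leu}, and Ji and MacPherson \cite{JM} identified the horofunction boundary with a Tits complex. Farb and Masur \cite{FM} found a cone model with bounded error for the Teichm\"uller metric on the moduli of curves.

The aim of this paper is to prove the corresponding statements for Calabi--Yau families. In \cite{Lee}, Lee records Wang's suggestion that a geodesic running to the boundary should stay in a sector. Our results give a metric version of it: up to a bounded error, a straight line in one sector is a shortest way to infinity.

\subsection{Statements of the main results}
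Throughout, $S$ is a smooth connected projective variety, $E=\bigcup_iE_i$ is a simple normal crossing divisor, and $S^\circ=S-E$. We fix a smooth projective family over $S^\circ$ of connected $n$-folds with trivial canonical bundle, with unipotent local monodromy on $H^n$. The metric $g_{WP}$ is normalized to be $|dz|^2/y^2$ for elliptic curves. It may be degenerate, so $d_{WP}$ is a pseudo-distance on $S^\circ$.

The \emph{degree} of $s\in S$ is
\[
d(s):=\max\Big\{l:\Big(\sum\nolimits_{E_i\ni s}N_i\Big)^lF^n_\infty(s)\neq0\Big\}\in\{0,\dots,n\}.
\]
The sets $S_{\ge m}:=\{d\ge m\}$ are closed unions of strata. Let $\dist$ be the distance of a smooth metric on $S$. For $p\in S^\circ$ put
\[
\mu_m(p):=\log\max\{1,-\log\dist(p,S_{\ge m})\},\qquad \mu:=(\mu_1,\dots,\mu_n)\in\bbR^n,
\]
with $\mu_m=0$ if $S_{\ge m}$ is empty.

Let $\Sigma$ be the cone over the dual complex of $E$. It has one orthant $\bbR^K_{\ge0}$ for each component of $E_K:=\bigcap_{i\in K}E_i$. Let $s_i$ be the canonical section of $\mathcal O(E_i)$, with a smooth norm. For a small fixed $\epsilon>0$, the functions $u_i=\log\max\{1,-\epsilon\log\|s_i\|\}$ define a continuous surjection $u:S^\circ\to\Sigma$.

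Each orthant is divided into \emph{chambers} $\{a_1\ge\dots\ge a_k\ge0\}$, one for each ordering of $K$. Let $d_j$ be the degree of the stratum cut out by the first $j$ divisors, with $d_0=0$. For $a$ in the chamber, let $\mu(a)\in\bbR^n$ list each $a_j$ with multiplicity $d_j-d_{j-1}$, followed by zeros. Put
\[
d_\cC(a,a'):=\inf\sum\nolimits_l|\mu(a^{l+1})-\mu(a^l)|,
\]
over all chains from $a$ to $a'$ in which consecutive points share a chamber. In other words, each chamber carries the form $\sum_j(d_j-d_{j-1})\,da_j^2$. The associated metric space $\cC$ is a finite union of Euclidean cones of dimension at most $n$.

\begin{thm}[= {\bf Theorem \ref{lower}} + {\bf Theorem \ref{cone}}]\label{A}
There is a constant $C$ such that, for all $p,q\in S^\circ$,
\[
|\mu(p)-\mu(q)|\le d_{WP}(p,q)+C,\qquad |d_{WP}(p,q)-d_\cC(u(p),u(q))|\le C.
\]
In particular, for fixed $p_0$,
\[
d_{WP}(p_0,p)=\sqrt{\mu_1(p)^2+\dots+\mu_n(p)^2}+O(1).
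\]
\end{thm}

The right side of the last formula is bounded near $s$ if $d(s)=0$, and tends to infinity at $s$ otherwise. This recovers the finite distance criterion for algebraic families.

Let $\partial\cC=\{|\mu|=1\}$ be the link of $\cC$. For $\zeta\in\partial\cC$, write $q\to\zeta$ if $|\mu(q)|\to\infty$ and $u(q)/|\mu(q)|\to\zeta$.

\begin{thm}[= {\bf Theorem \ref{horo}}]\label{B}
There is a function $\rr=|\mu|+O(1)$ on $S^\circ$, defined by periods, such that
\[
\Theta_\zeta(p):=\lim_{q\to\zeta}\big(d_{WP}(p,q)-\rr(q)\big)
\]
exists for all $p\in S^\circ$ and $\zeta\in\partial\cC$. The map $\zeta\mapsto\Theta_\zeta-\Theta_\zeta(p_0)$ is a homeomorphism from $\partial\cC$ onto the horofunction boundary, that is, the space of pointwise limits of $d_{WP}(\cdot,q)-d_{WP}(p_0,q)$ as $d_{WP}(p_0,q)\to\infty$.
\end{thm}

The upper bounds come from estimates in a sector ({\bf Section 2}). The lower bounds are harder, because a short path can cross arbitrarily many sectors along directions where $g_{WP}$ is nearly degenerate. In {\bf Section 3} we show that the errors made at these crossings do not accumulate. This uses Monnee's functions, the semiampleness theorem of Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT}, and Koll\'ar's theory of sources \cite{Ko}, which is used for a related purpose in \cite{BFMT}. In {\bf Section 4} we treat the walls between sectors by projecting to a slowly moving Weyl chamber.

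\begin{remark}
The criterion in \cite{Lee,Mo} holds for abstract variations of Hodge structures with $h^{n,0}=1$. {\bf Theorem \ref{A}} does not (cf.~{\it Example} \ref{hilbert}).

The geometry of the fibers enters only through {\bf Proposition \ref{norm}} and the semiampleness of the Hodge bundle, and both can be checked after an alteration of $S$. So the theorems apply to moduli spaces of polarized Calabi--Yau manifolds with level structure. If a finite group $G$ acts on $(S,E)$ preserving $g_{WP}$, then minimizing over $G$ shows that $S^\circ/G$ is at finite Gromov--Hausdorff distance from $\cC/G$. This covers quasi-unipotent monodromy and the coarse moduli spaces.
\end{remark}

\section{Preliminaries}
We write $C,A$ for large and $c$ for small positive constants, which may change from line to line. Paths are piecewise smooth, and $L(\gamma)$ is the Weil--Petersson length.

\subsection{The Weil--Petersson metric}
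Let $V$ be the primitive $n$-th cohomology, polarized by $Q$. The flat hermitian form $h(v,v'):=\sqrt{-1}^{\,n}Q(v,\overline{v'})$ is $(-1)^q$ times the Hodge inner product on $H^{n-q,q}$. We write $\|\cdot\|$ for Hodge norms of vectors and operators, and $\lambda$ for the canonical extension of $F^n$ to $S$.

Let $\Omega$ be a local generator of $F^n$. For a real tangent vector $X$, let $\theta_X\Omega$ be the $H^{n-1,1}$-component of $\nabla_X\Omega$. Then
\[
g_{WP}(X,X')=-4\re h(\theta_X\Omega,\theta_{X'}\Omega)/\|\Omega\|^2 .
\]
We write $|\cdot|$ for the resulting norm on tangent vectors and $1$-forms. By the Schwarz lemma, $g_{WP}$ is dominated by a metric of Poincar\'e type \cite{S}. For a vector $e$ with $h(\Omega,e)\ne0$, put
\[
\omega[e](X):=-2\re\frac{h(\theta_X\Omega,e)}{h(\Omega,e)}.
\]
If $e$ is a flat section, then $\omega[e]=d\log\big(\|\Omega\|^2/|h(\Omega,e)|^2\big)$.

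\subsection{Limiting mixed Hodge structures}
A \emph{chart} is a small closed coordinate polydisc in which $E=\{t_1\cdots t_k=0\}$, with $k\ge0$. We take it so small that the statements below hold on the polydisc of twice the radius. We fix finitely many charts whose interiors cover $S$, including one centered on each stratum.

For $i\le k$, write $t_i=e^{2\pi\sqrt{-1}z_i}$ and $z_i=x_i+\sqrt{-1}y_i$. Let $F_0^\bullet$ be the limiting filtration at the center, and let $a_0$ span $F^n_0$. By \cite{S} and \cite[\S2]{CK89}, there is a holomorphic $\mathrm{End}(V)$-valued function $\Gamma$ with
\begin{equation}\label{normal}
F^\bullet=\bg F_0^\bullet,\qquad \bg:=e^{\sum z_iN_i}e^{\Gamma(t)},\qquad [N_i,\Gamma]=0\ \text{ on }\{t_i=0\}.
\end{equation}
In a chart we take $\Omega=\bg a_0$.

For $J\subset\{1,\dots,k\}$, let $E_J^\circ$ be the open stratum of $E_J$ and put $N_J=\sum_{i\in J}N_i$. Let $W^J$ be the weight filtration of $N_J$, centered at $0$. Every $N_i$ preserves $W^J$, and those with $i\in J$ lower it by $2$ \cite{CK82}. For $s\in E_J^\circ$, let $\bg(s)$ be given by \eqref{normal} with the terms $i\in J$ omitted. It commutes with $N_i$ for $i\in J$, and $\bg(s)F_0^\bullet$ is the limiting filtration at $s$. Hence $d(s)$ equals $m=d(J):=\max\{l:N_J^la_0\ne0\}$.

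The limiting Hodge numbers $h^{p,q}$ at $s$ are supported in $[0,n]^2$. The only nonzero one with $p=n$ is $h^{n,m}=1$. By symmetry, the only nonzero one with $q=0$ is $h^{n-m,0}=1$. Thus $a_0\in W^J_m-W^J_{m-1}$, and
\begin{equation}\label{line}
\begin{gathered}
F_0^{n-m}\cap W^J_{-m}=\bbC N_J^ma_0,\\
F_0^{n-m+1}\cap W^J_{-m}=0=F_0^{n-m-1}\cap W^J_{-m-1}.
\end{gathered}
\end{equation}
In particular, the line in \eqref{line} is killed by $N_i$ for $i\in J$. If $J\subset J'$, then $N_J^ma_0\in F_0^{n-m}\cap W^{J'}_{d(J')-2m}$. So $d(J)\le d(J')$, and in case of equality $J$ and $J'$ give the same line.

On $E_J^\circ$, the bundle $\lambda$ is the top Hodge piece of a polarized variation, namely the primitive part of $Gr^{W^J}_m$. Its Hodge metric is
\[
\beta_J(\Omega):=|h(\Omega,N_J^m\Omega)|.
\]

\subsection{Sectors and norm estimates}
A \emph{sector} is the part of a chart where, after reordering, $y_1\ge\dots\ge y_k$. We lift it by $0\le x_i\le1$. Put $y_{k+1}=1$ and
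\[
\sigma_j=\log\frac{y_j}{y_{j+1}},\qquad \tau_j=e^{-\sigma_j/2},\qquad \nu_j=\frac{\partial}{\partial\sigma_j}=\sum_{i\le j}y_i\frac{\partial}{\partial y_i}.
\]
Write $W^j$ and $d_j$ for $W^J$ and $d(J)$ when $J=\{1,\dots,j\}$.

We use the norm estimates of Kashiwara \cite{Ka} and of Cattani, Kaplan and Schmid \cite[Theorem 5.21]{CKS} in the following form. There is a grading $V=\bigoplus_{\ell\in\mathbb Z^k}V_\ell$, compatible with $F_0^\bullet$, such that $\ell_j$ splits $W^j$ and, uniformly in the sector,
\begin{equation}\label{CKS}
\|v\|^2\asymp\sum\nolimits_\ell\tau_1^{-2\ell_1}\cdots\tau_k^{-2\ell_k}|v_\ell|^2 .
\end{equation}
Here $|v_\ell|$ is a fixed norm. The coordinates $t_i$ with $i>k$ are included by giving them trivial monodromy. Let $H_j$ act on $V_\ell$ by $\ell_j$.

In $\bbR^n$, let $\varpi_m=(1,\dots,1,0,\dots,0)$ have $m$ ones, and let $w_m(x)=x_m-x_{m+1}$, with $x_{n+1}=0$. Then $\langle\varpi_m,\varpi_l\rangle=\min(m,l)$ and $x=\sum w_m(x)\varpi_m$. Note that $w_m(\mu)\ge0$.

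In a sector, $\dist(p,S_{\ge m})\asymp|t_j|$ for the first $j$ with $d_j\ge m$, and this distance is bounded below if there is no such $j$. Therefore
\begin{equation}\label{mu}
\mu(p)=\sum\nolimits_j\sigma_j\varpi_{d_j}+O(1)=\mu(u(p))+O(1).
\end{equation}
Among the indices with $d_j=m$, let $j(m)$ be one with the least $\tau_j$. If $w_m(\mu(p))\ge R$ with $R$ large, then $j(m)$ exists and $\tau_{j(m)}\le e^{-cR}$.

\section{The Weil--Petersson Metric in a Sector}

\subsection{The scaling vector fields}
Let $t^j$ be obtained from $t$ by setting $t_1,\dots,t_j$ equal to $0$.

\begin{lem}\label{ops}
In a sector, the following estimates hold in the Hodge norm.
\begin{itemize}
\item[(a)] The operators $H_j$, $y_iN_i$ and $\Gamma(t)$ are bounded. Hence so are $\bg$ and $\bg^{-1}$.
\item[(b)] $[H_j,y_iN_i]$ is $-2y_iN_i+O(\tau_j)$ for $i\le j$, and $O(\tau_j)$ for $i>j$.
\item[(c)] $\|\Gamma(t)-\Gamma(t^j)\|+\|\nu_j\Gamma\|\le C|t_j|^{1/2}$, and $[H_j,\Gamma(t^j)]=O(\tau_j)$.
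\item[(d)] $h(H_jv,v')+h(v,H_jv')=O(\tau_j)\|v\|\|v'\|$.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{CKS}, an operator $T$ of multidegree $\ell$ has $\|T\|\le C\prod\tau_j^{-\ell_j}|T|$. The components of $N_i$ have $\ell_j\le0$ for $j<i$ and $\ell_j\le-2$ for $j\ge i$. Since $y_i=\prod_{j\ge i}\tau_j^{-2}$, this gives the claims about $N_i$. Similarly, if $T$ preserves $W^1,\dots,W^{i-1}$, then
\begin{equation}\label{poly}
\|T\|\le Cy_i^n|T|,\qquad \|[H_j,T]\|\le C\tau_jy_i^n|T|\quad(j<i).
\end{equation}
Apply this to $\Gamma(t^k)$ and to the differences $\Gamma(t^{i-1})-\Gamma(t^i)=O(|t_i|)$, and sum. This gives the claims about $\Gamma(t)$ and $\Gamma(t^j)$. The same telescoping, stopped at $t^{i-1}$, gives $\|\partial\Gamma/\partial t_i\|\le Cy_i^n$. This bounds $\nu_j\Gamma=-2\pi\sum_{i\le j}y_it_i\,\partial\Gamma/\partial t_i$.

For (d), take $v\in V_\ell$ and $v'\in V_{\ell'}$. Then $h(v,v')=0$ unless all $\ell_i+\ell_i'\ge0$, and $|h(v,v')|\le C\prod\tau_i^{\ell_i+\ell_i'}\|v\|\|v'\|$.
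\end{proof}

In particular, $\|\Omega\|^2\asymp\|a_0\|^2\asymp\prod_iy_i^{d_i-d_{i-1}}$. For $m=d_j$, choose a generator $\epsilon_m$ of the line \eqref{line} and put
\begin{equation}\label{height}
e_m:=\bg\epsilon_m,\qquad f_m:=\log\frac{\|\Omega\|^2}{|h(\Omega,e_m)|},\qquad \omega_m:=\omega[e_m].
\end{equation}

\begin{prop}\label{gram}
In a sector,
\begin{equation}\label{gram1}
g_{WP}(\nu_j,\nu_l)=\min(d_j,d_l)+O(\tau_j+\tau_l).
\end{equation}
If $m=d_j$ and $\tau_j$ is small, then $|h(\Omega,e_m)|\asymp\|\Omega\|\|e_m\|$, and
\begin{equation}\label{gram2}
f_m=\langle\varpi_m,\mu\rangle+O(1),\qquad \omega_m(X)=g_{WP}(X,\nu_j)+O(\tau_j)|X|.
\end{equation}
\end{prop}

\begin{proof}
Write $\approx$ for equality up to $O(\tau_j)$ times the norms of the vectors involved. The operator $M=M_j:=\sqrt{-1}\sum_{i\le j}y_iN_i$ is bounded and self-adjoint for $h$. Put
\[
\bk:=e^{\sum z_iN_i-M}e^{\Gamma(t^j)}.
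\]
It commutes with $N_1,\dots,N_j$. By {\bf Lemma \ref{ops}},
\[
\bg\approx e^M\bk,\qquad [H_j,\bk]\approx0,\qquad \nabla_{\nu_j}\Omega\approx M\Omega.
\]
If $m=0$, then $M\Omega\approx0$ and $e_0$ is a constant multiple of $\Omega$, so there is nothing to prove. Assume $m\ge1$.

Let $v\in F_0^{n-1}$ satisfy $H_jv=\ell v$. Since $M^{m+1}a_0=0$, we have, as polynomials in a real variable $\alpha$,
\begin{equation}\label{gen}
h(\bg v,e^{\alpha M}\Omega)\approx\sum_{i=0}^m\frac{(2+\alpha)^i}{i!}\,h(\bk M^iv,\bk a_0).
\end{equation}
By {\bf Lemma \ref{ops}} (b) and (d), $(\ell-2i+m)\,h(\bk M^iv,\bk a_0)\approx0$. So only the term $i=(\ell+m)/2$ matters. For this $i$ we have $M^iv\in F_0^{n-1-i}\cap W^j_{-m}$, which is zero for $i\le m-2$ by \eqref{line}.

Consequently, for every $\psi\in F^{n-1}$, the polynomial $h(\psi,e^{\alpha M}\Omega)$ is approximately a combination of $(2+\alpha)^m$ and $(2+\alpha)^{m-1}$. For $\psi=\Omega$ only the first occurs. For $\psi\in H^{n-1,1}$ the polynomial vanishes at $\alpha=0$. Thus
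\begin{equation}\label{two}
\begin{split}
h(\Omega,e^{\alpha M}\Omega)&\approx(1+\alpha/2)^m\|\Omega\|^2,\\
h(\psi,e^{\alpha M}\Omega)&\approx\alpha(1+\alpha/2)^{m-1}h(\psi,M\Omega)\qquad(\psi\in H^{n-1,1}).
\end{split}
\end{equation}
The first line gives $h(M\Omega,\Omega)\approx\frac m2\|\Omega\|^2$, and so $\theta_{\nu_j}\Omega\approx(M-\frac m2)\Omega$.

Let $l\le j$. Up to $O(\tau_j)\|a_0\|$, the vector $M_la_0$ has $H_j$-weight $m-2$. So \eqref{gen} gives $h(M_l\Omega,M\Omega)\approx\frac{m-1}2h(M_l\Omega,\Omega)$. Up to $O(\tau_j+\tau_l)$, we obtain
\[
g_{WP}(\nu_l,\nu_j)=d_lm-4\re h(M_l\Omega,M\Omega)/\|\Omega\|^2=d_lm-d_l(m-1)=d_l .
\]
This is \eqref{gram1}.

By \eqref{line}, $M^ma_0=\mathbf p(y)\epsilon_m$ for a homogeneous polynomial $\mathbf p$ of degree $m$ in $y_1,\dots,y_j$. Thus $\mathbf p(y)e_m=M^m\Omega+O(\tau_j)\|\Omega\|$, and this vector has norm at most $C\|\Omega\|$. The coefficients of $\alpha^m$ in \eqref{two} now give, for small $\tau_j$,
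\[
|\mathbf p(y)h(\Omega,e_m)|\asymp\|\Omega\|^2,\qquad \frac{h(\psi,e_m)}{h(\Omega,e_m)}=\frac{2h(\psi,M\Omega)}{\|\Omega\|^2}+O(\tau_j)\frac{\|\psi\|}{\|\Omega\|}.
\]
This proves the claims about $h(\Omega,e_m)$ and $\omega_m$, and shows that $f_m=\log|\mathbf p(y)|+O(1)$.

Finally, fix all coordinates other than $y_1,\dots,y_j$. For large $y_j$ we have $|h(\Omega,e_m)|\asymp|h(\bk a_0,\bk\epsilon_m)|$, because $M\epsilon_m=0$, and the right side is constant. Hence $|\mathbf p(y)|\asymp\prod_{i\le j}y_i^{d_i-d_{i-1}}$. By homogeneity this holds whenever $y_1\ge\dots\ge y_j>0$, and \eqref{mu} gives the formula for $f_m$.
\end{proof}

\begin{cor}\label{upper}
For real numbers $a_j$,
\[
\Big|\sum a_j\nu_j\Big|\le\Big|\sum a_j\varpi_{d_j}\Big|+C\sum|a_j|\tau_j^{1/2}.
\]
If $p$ and $q$ lie in the same sector, then $d_{WP}(p,q)\le|\mu(p)-\mu(q)|+C$.
\end{cor}

\begin{proof}
By \eqref{gram1}, $|\nu_j|\le C\tau_j^{1/2}$ if $d_j=0$, and $|\nu_j-\nu_{j(m)}|\le C\tau_j^{1/2}$ if $d_j=m$. So we may assume that the $d_j$ which occur are distinct and positive. Then $|a_j|\le C|\xi|$ for $\xi=\sum a_j\varpi_{d_j}$, and \eqref{gram1} gives $|\sum a_j\nu_j|^2\le|\xi|^2+C|\xi|\sum|a_j|\tau_j$. This proves the inequality.

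Changing the $x_i$, and the $t_i$ with $i>k$, costs a bounded length. It remains to follow a straight segment in the coordinates $\sigma_j$. Each $\sigma_j\ge0$ is monotone on it, so $\int\tau_j^{1/2}|d\sigma_j|\le4$.
\end{proof}

\subsection{Comparison with the boundary}
Let $J=\{1,\dots,j\}$ with $0\le j\le k$, and let $m=d_j$. For $s\in E_J^\circ$, put $\Omega(s)=\bg(s)a_0$, $e_m(s)=\bg(s)\epsilon_m$ and $\beta(s)=|h(\Omega(s),e_m(s))|$. Thus $\beta$ is a constant multiple of $\beta_J(\Omega)$. The vector $e_m(s)$ is killed by $N_i$ for $i\in J$, so it defines a single-valued flat section near $s$.

\begin{lem}\label{compare}
Let $p$ be a point of the sector at which $\tau_j$ is small (there is no condition if $j=0$). Suppose that $|t(p)-t(s)|\le\delta$, and that $|t_i(p)|\ge\delta^{1/2}$ for $j<i\le k$, with $\delta$ small. Then, at $p$,
\[
\|e_m-e_m(s)\|\le C\delta^{1/2}\|e_m\|,\qquad |h(\Omega,e_m)|=\beta(s)\big(1+O(\delta^{1/2})\big).
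\]
\end{lem}

\begin{proof}
Put $\bg'=e^{\sum_{i\le j}z_i(p)N_i}\bg(s)$, and choose the branches so that $|z_i(p)-z_i(s)|\le C\delta^{1/2}$ for $j<i\le k$. By \eqref{poly}, $\|\Gamma(t^j)-\Gamma(s)\|\le C\delta y_{j+1}^n\le C\delta^{1/2}$. With {\bf Lemma \ref{ops}} (c), this gives $\|\bg-\bg'\|\le C\delta^{1/2}$. Now $\bg'\epsilon_m=e_m(s)$ and $|h(\bg'a_0,\bg'\epsilon_m)|=\beta(s)$. We conclude by $|h(\Omega,e_m)|\asymp\|\Omega\|\|e_m\|$.
\end{proof}

Letting $p\to s$ has two consequences. First, $\beta$ is continuous along $S_m:=\{d=m\}$ near $s$, if the same $\epsilon_m$ is used on the adjacent strata. Second, by \eqref{gram2},
\begin{equation}\label{beta}
\beta\asymp\prod\nolimits_{i>j}y_i^{d_i-d_{i-1}}\quad\text{on }E_J^\circ .
\end{equation}
So $\beta_J(\Omega)$ is bounded below, and it tends to infinity at the points of $E_J$ of degree greater than $m$.

\section{Height Functions along the Boundary}
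The functions $f_m$ depend on the sector and on the scale of $\epsilon_m$. In this section we fix the scale. We then show that $f_m$ is very nearly a primitive of $\omega_m$ along any path near $S_m$, however many sectors the path crosses.

\subsection{Normalization by residues}

\begin{prop}\label{norm}
There is a continuous hermitian metric on $\lambda|_{S_m}$ which is a constant multiple of $\beta_K$ on each connected stratum $E_K^\circ\subset S_m$.
\end{prop}

\begin{proof}
{\bf Step 1: reduction to a semistable family.} By \cite{ALT}, there is a smooth projective alteration $\varphi:S'\to S$ over which the family is birational to a projective semistable one. This means that the total space is smooth, that the discriminant $E'\supset\varphi^{-1}(E)$ and its preimage have simple normal crossings, and that the map is locally given by $t_i=\prod_{j\in A_i}x_j$ with disjoint sets $A_i$.

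The sum of the monodromy logarithms at a point of $S'$ is a positive combination of those at its image. So the degrees agree. By \eqref{line}, the metric of each stratum of $S'$ is a constant multiple of some $\varphi^*\beta_K$.

Suppose that the proposition holds on $S'$. Over a stratum of $S$, the ratio of the resulting metric to $\varphi^*\beta_K$ is continuous and takes finitely many values. So the metric is constant on the connected components of the fibers of $\varphi$, and it descends to the Stein factorization. The latter is normal and finite over $S$. The geometric mean over its fibers, counted with multiplicity, is a continuous metric on $\lambda|_{S_m}$. Its ratio to $\beta_K$ again takes finitely many values, so it is constant. We may therefore assume that the family extends to a semistable one $\mathfrak X\to S$, whose general fibers are birational to Calabi--Yau manifolds.

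{\bf Step 2: residues.} Now $\lambda$ is the direct image of $\omega_{\mathfrak X/S}$. Choosing $j_i\in A_i$, we can write a local generator as
\[
\Omega=g\bigwedge_i\bigwedge_{j\in A_i-\{j_i\}}\frac{dx_j}{x_j}\wedge dw,
\]
where $g$ is holomorphic and $w$ denotes the remaining coordinates. Let $s\in E_K^\circ$. Call a closed stratum $Z$ of $\mathfrak X_s$ \emph{essential} if $g|_Z\not\equiv0$ and $Z$ has the largest codimension $m'$ among such strata. Then $\Res_Z\Omega$ is a nonzero holomorphic top form on $Z$. Put $\cR_Z=\int_Z|\Res_Z\Omega|^2$.

Integrate in polar coordinates over the arc on which $t_i=t$ for $i\in K$ (cf.~\cite{BJ}). This gives
\[
\|\Omega\|^2=\big|\log|t|\big|^{m'}\Big(\sum\nolimits_Zc_Z\cR_Z+o(1)\Big),
\]
where $c_Z>0$ depends only on the numbers $|A_i|$ at a general point of $Z$. By the nilpotent orbit theorem, $m'=d(s)=m$, and $\beta_K(\Omega)$ is a fixed multiple of $\sum c_Z\cR_Z$.

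{\bf Step 3: the $\cR_Z$ are all equal, and $p_g(Z)=1$.} Restrict to a general curve through $s$, and make a base change with local parameter $\tau$. By \cite{F}, the Calabi--Yau family then has a model $\mathfrak Y$ over the curve such that $\mathfrak Y_s$ is reduced, $(\mathfrak Y,\mathfrak Y_s)$ is dlt, and $K_{\mathfrak Y}$ is trivial near $\mathfrak Y_s$.

The pullback of $\mathfrak X$ is toroidal. At $Z$, its lattice of monomials has the basis formed by $\tau$ and the $x_j$ with $j\ne j_i$. Let $v$ be a monomial valuation centered at $Z$ with rationally independent weights. Its value group has rank $m+1$, and its residue field is $\bbC(Z)$. The logarithmic form $\Psi=\Omega\wedge d\tau/\tau$ has nonzero residue on $Z$, so $v$ lies in the essential skeleton. By \cite{NX}, this is the skeleton of $\mathfrak Y$. So $v$ is monomial at a log canonical center $Z^*$ of $(\mathfrak Y,\mathfrak Y_s)$, and $\Psi$ generates $K_{\mathfrak Y}+\mathfrak Y_s$.

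The codimension of $Z^*$ is at least $m+1$, by the rank of $v$. No center has larger codimension, by the growth of $\|\Omega\|$. Thus $Z^*$ is a minimal center and $\bbC(Z^*)=\bbC(Z)$. The two systems of monomials differ by units and a unimodular substitution, so the two residues of $\Psi$ agree up to sign.

By \cite[Proposition 14]{Ko}, any two minimal centers are related by a birational map which matches the residues of $\Psi$ up to sign. Hence $\cR_Z=:\cR(s)$ does not depend on $Z$. By adjunction, $-K_{Z^*}$ is $\mathbb Q$-effective, so $p_g(Z)=1$.

{\bf Step 4: continuity.} By Steps 2 and 3, $\beta_K(\Omega)/\cR$ takes finitely many values on $E_K^\circ$. So it suffices to show that $\cR$ is continuous on $S_m$. Let $s'\to s$ in $S_m$. Passing to a subsequence, we may assume that all $s'$ lie in one $E_K^\circ$, and that one stratum $\mathcal Z$ of $\mathfrak X$, over a small neighborhood of $s$ in $E_K$, has essential fibers $\mathcal Z_{s'}$. The map $\mathcal Z\to E_K$ is again semistable.

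Since $d\le m$ near $s$, the function $g$ vanishes on all strata of codimension greater than $m$ in the nearby fibers. The ideals of these loci are monomial, and different $i$ involve disjoint variables. So $g|_{\mathcal Z}$ lies in their product. This means that $\Res_{\mathcal Z}\Omega$ is locally the restriction to the fibers of a holomorphic form on $\mathcal Z$. By the continuity of fiber integrals, $\cR(s')\to\ell\,\cR(s)$, where $\ell$ is the number of essential components of $\mathcal Z_s$.

We have $\ell\ge1$, because $\cR(s')$ is bounded below by \eqref{beta}. Each essential component contributes a section of $\omega_{\mathcal Z_s}$. The fibers are Gorenstein and Du Bois, so $h^0(\omega_{\mathcal Z_s})=p_g(\mathcal Z_{s'})=1$ by \cite{KK} and Serre duality. Thus $\ell=1$.
\end{proof}

From now on, $\epsilon_m$ is scaled in every sector so that $\beta(s)$ is the squared norm of $\Omega(s)$ in this metric. To evaluate $f_m$ and $\omega_m$ at a point, we choose any sector containing it. Along a path we make any measurable choice. All estimates below are uniform in these choices.

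\subsection{Flat sections near the fibers of the Baily--Borel map}
By \cite[Theorem 1.5 and Corollary 1.8]{BFMT}, $\lambda$ is semiample. Let $\pi:S\to Y$ be the associated morphism with connected fibers, so that a power of $\lambda$ is the pullback of an ample bundle. Put $Z_b=\pi^{-1}(b)$. We embed $Y$ semialgebraically in a Euclidean space.

The flatness in the next lemma is an idea of Green, Griffiths and Robles; see the discussion in \cite[\S1]{BFMT}.

\begin{lem}\label{fiber}
The degree has a constant value $m$ on $Z_b$. Up to factors of modulus one, the flat sections $\beta(s)^{-1/2}e_m(s)$, for $s\in Z_b$, glue to a flat section $e_b$ near $Z_b$.
\end{lem}

\begin{proof}
Here we let $\Omega$ be a local root of a generator pulled back from $Y$. On an irreducible component of $Z_b\cap E_K^\circ$, the function $-\log\beta_K(\Omega)$ is well defined and plurisubharmonic. It is bounded above by \eqref{beta}, so it is constant. By \eqref{beta} again, the degree does not jump on the closure of this component. As $Z_b$ is connected, the degree is constant on it. So is the norm of $\Omega$ in the metric of {\bf Proposition \ref{norm}}.

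Any point of $Z_b$ near $s$ is joined to $s$ by a small holomorphic disc in $Z_b$. Suppose that this disc lies generically in $E_K^\circ$. The curvature of $\beta_K$ vanishes along it, so
\[
\nabla\Omega\equiv\phi\,\Omega\pmod{F^{n-1}\cap W^K_{m-1}}
\]
for a holomorphic form $\phi$. Since $2\re\phi=d\log\beta_K(\Omega)=0$, we have $\phi=0$. By \eqref{line}, $v=N_K^m\Omega$ is then constant along the disc.

The section $e^{-\sum z_iN_i}v$ extends holomorphically over the points $s'$ where the disc meets deeper strata. So $v$ is invariant under the monodromy of the disc around $s'$, and taking the limit shows that $v$ is a multiple of $e_m(s')$. The normalizations agree because the norm of $\Omega$ is constant.
\end{proof}

Put
\[
f_b:=\log\frac{\|\Omega\|^2}{|h(\Omega,e_b)|^2},\qquad\text{so that}\quad df_b=\omega[e_b].
\]
Near a single boundary point this is, up to normalization, the function used in \cite{Mo}.

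A \emph{gauge} is a globally subanalytic function $\varepsilon:Y\to(0,\frac12]$, not necessarily continuous. Put $U_b=\{p\in S^\circ:|\pi(p)-b|<\varepsilon(b)\}$. We refer to \cite{DM} for the facts on subanalytic sets used below.

\begin{lem}\label{point}
There is a gauge such that, for every $b$ of degree $m$, the function $f_b$ is defined on $U_b$ and satisfies there
\[
|f_b-f_m|+|df_b-\omega_m|\le|\pi(p)-b|^c .
\]
\end{lem}

\begin{proof}
There are a gauge $\varepsilon$ and a constant $c_0\in(0,1]$ with the following properties.
\begin{itemize}
\item[(i)] The function $|\pi-b|$ on $S^\circ$ is a trivial fibration over $(0,\varepsilon(b))$.
\item[(ii)] If $|\pi(p)-b|$ and $\dist(p,E_K)$ are at most $\eta<\varepsilon(b)$, then $\dist(p,Z_b\cap E_K)\le\eta^{c_0}$. Here $E_\emptyset=S$.
\end{itemize}
Property (i) is Hardt's triviality theorem for the map $(p,b)\mapsto(|\pi(p)-b|,b)$. Property (ii) is the {\L}ojasiewicz inequality with parameters, in which only finitely many exponents occur. By (i), $e_b$ extends to $U_b$.

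Let $|\pi(p)-b|\le\eta\le\varepsilon(b)^A$, and fix a small constant $\vartheta<c_0/2$. One of the $k+1$ intervals $(\eta^{\vartheta^i},\eta^{\vartheta^{i+1}}]$, $0\le i\le k$, contains none of the numbers $|t_1(p)|,\dots,|t_k(p)|$. Call it $(\eta',\eta'^{\,\vartheta}]$, and let $J=\{1,\dots,j\}$ be the set of indices with $|t_i(p)|\le\eta'$. If $j\geq1$, then $\tau_j^2\le\vartheta$.

By (ii), there is $s\in Z_b\cap E_J$ with $|t(p)-t(s)|\le\delta:=C\eta'^{\,c_0}$. For large $A$ we have $\eta'^{\,\vartheta}\ge\delta^{1/2}$. So $s\in E_J^\circ$, $d_j=m$, and {\bf Lemma \ref{compare}} applies. The polydisc of radius $\delta$ about $s$, with $E$ removed, is connected and lies in $U_b$. Hence $e_b=\beta(s)^{-1/2}e_m(s)$ at $p$, up to a factor of modulus one. {\bf Lemma \ref{compare}} and {\bf Proposition \ref{gram}} now give $|f_b-f_m|+|df_b-\omega_m|\le C\delta^{1/2}\le\eta^c$. It remains to replace $\varepsilon$ by $\varepsilon^A$.
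\end{proof}

The number $D$ in the next lemma is Calabi's diastasis on the boundary.

\begin{lem}\label{dia}
After shrinking the gauge, there is a finite partition of $Y$ into locally closed subvarieties with the following property. Let $b,b'$ lie in the same piece, with $|b-b'|\le\varepsilon_0^A$, where $\varepsilon_0=\min(\varepsilon(b),\varepsilon(b'))$. Then there is a number $D=D(b,b')=D(b',b)\ge|b-b'|^3$ such that
\[
|f_b(p)-f_{b'}(p)-D|\le|\pi(p)-b|^c\quad\text{whenever }|\pi(p)-b|\le\varepsilon_0^A .
\]
\end{lem}

\begin{proof}
The function $G=f_b-f_{b'}=\log|h(\Omega,e_{b'})/h(\Omega,e_b)|^2$ is pluriharmonic on $U_b\cap U_{b'}$, and $|G|\le2$ by {\bf Lemma \ref{point}}. So $G$ extends across $E$ and is constant on the fibers of $\pi$. Let $D(b,b')$ be its value on $Z_b$. The gradient estimate for harmonic functions gives $|G(p)-D(b,b')|\le C\varepsilon_0^{-1}\dist(p,Z_b)$. With (ii), this is the displayed inequality.

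By noetherian induction, we partition $Y$ into smooth pieces $T$, each having a finite \'etale cover $T'\subset E_K^\circ$ on which the curvature of $\beta_K$ is positive definite. Indeed, over any irreducible subvariety of $Y$ there is a generically finite subvariety of $S$, and $\lambda$ is big on it. The Chern forms of Hodge metrics compute the Chern numbers of canonical extensions \cite[\S5]{CKS}, \cite[\S5]{Ko87}. So the curvature is generically nondegenerate there. It degenerates where the algebraic Higgs field drops rank, and we remove this locus.

Let $s,s'\in T'$ be nearby points over $b,b'$, and put $B(v,v')=h(v,N_K^mv')$. Suppose that a polydisc about $s$ contains $s'$, meets only the divisors through $s$, and lies over both gauge balls. Then the definitions of $e_b$ and $e_{b'}$ give
\[
G(s)=-G(s')=\log\frac{|B(\Omega(s),\Omega(s'))|^2}{|B(\Omega(s),\Omega(s))|\,|B(\Omega(s'),\Omega(s'))|}.
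\]
This proves the symmetry of $D$.

The Taylor expansion of the right side in $s'-s$ begins with the curvature of $\beta_K$. Let $\varrho\le\frac12$ be the truncated distance from $s$ to the divisors not containing it. By \eqref{normal}, \eqref{beta} and the moderate growth of Hodge metrics,
\[
G(s)\ge\varrho^Aq_s(s'-s)-\varrho^{-A}|s'-s|^3\qquad\text{for }|s'-s|\le\varrho^A .
\]
Here $q_s$ is the squared norm of the Higgs field on $\lambda$, taken in frames of the canonical extension of the variation on $E_K^\circ$. It is subanalytic, and positive definite on the tangent space of $T'$. So for fixed $b$, and $b'$ close enough to it, the right side is at least $|b-b'|^3$, and $|s-s'|\le|b-b'|^{1/2}\le\varrho^A$. These conditions are subanalytic, so ``close enough'' can be expressed by a gauge. For large $A$ they also provide the polydisc required above.
\end{proof}

\subsection{Integration along arbitrary paths}
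Triangulate $Y$ subanalytically so that each open simplex lies in one piece of the partition, and $\varepsilon$ is continuous on it. Order the open simplices by decreasing degree, and then by increasing dimension. Let $Y^l$ be the union of the first $l$ of them. It is compact, and each $Y_{\ge m}:=\pi(S_{\ge m})$ is one of the $Y^l$. By the {\L}ojasiewicz inequality,
\begin{equation}\label{gauge}
\varepsilon(b)\ge\delta^A\quad\text{if }b\in Y^l,\ \dist(b,Y^{l-1})\ge\delta,\ \delta\le\tfrac12 .
\end{equation}
For a path $\gamma$ from $p$ to $q$, put
\[
\Err_m(\gamma):=f_m(q)-f_m(p)-\int_\gamma\omega_m .
\]

\begin{lem}\label{short}
Let $\delta\le\frac12$ and $\eta\le r\le\delta^A$, with $A$ large. Suppose that $\pi(\gamma)$ has diameter at most $r$ and distance at least $\delta$ from $Y^{l-1}$, and that its endpoints are within $\eta$ of $Y^l$. Let $m$ be the degree of the $l$-th simplex. Then
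\[
|\pi(p)-\pi(q)|^3\le C\big(L(\gamma)+\eta^c\big),\qquad|\Err_m(\gamma)|\le C\big(r^cL(\gamma)+\eta^c\big).
\]
\end{lem}

\begin{proof}
Take $b,b'\in Y^l$ within $\eta$ of $\pi(p),\pi(q)$. Both lie in the $l$-th simplex, and by \eqref{gauge} the last two lemmas apply along $\gamma$. Both $df_b$ and $df_{b'}$ equal $\omega_m+O(r^c)$. Up to $O(\eta^c)$, the function $f_b-f_{b'}$ equals $D$ at $p$ and $-D$ at $q$. Since $D\ge|b-b'|^3$, this gives the first inequality. Up to $O(\eta^c)$, the function $\frac12(f_b+f_{b'})$ equals $f_m-D/2$ at both $p$ and $q$. This gives the second.
\end{proof}

Say that a path has a \emph{gap $R$ at $m$} if $\inf\mu_m-\sup\mu_{m+1}\ge R$ along it. Here $1\le m\le n$ and $\mu_{n+1}=0$.

\begin{prop}\label{int}
There is $R_0$ such that every path with a gap $R\ge R_0$ at $m$ satisfies $|\Err_m(\gamma)|\le e^{-R}(L(\gamma)+1)$.
\end{prop}

\begin{proof}
{\bf Step 1.} We show that there is $A_1$ such that, for $r\le\frac12$, every path of length less than $r^{A_1}$ has image in $Y$ of diameter less than $r$.

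Suppose that the diameter is at least $\delta_1=r$, and put $\delta_{l+1}=\delta_l^{B}$ with $B$ large. Let $l$ be the largest index for which some subpath has image of diameter at least $\delta_l$, at distance at least $\delta_l$ from $Y^{l-1}$. This image lies within $2\delta_{l+1}$ of $Y^l$. Otherwise, a short piece issuing from a farther point would work for $l+1$.

Take a piece of this subpath whose image has diameter at most $\delta_l^A$ and endpoints at distance $\delta_l^A/2$. {\bf Lemma \ref{short}} gives $\delta_l^{3A}\le C(L(\gamma)+\delta_{l+1}^c)$. For large $B$ this forces $L(\gamma)\ge\delta_{l+1}$, as required.

{\bf Step 2.} Let the simplices of degree $m$ have indices $l_0,\dots,l_1$. Let $M\ge R/2$ be the midpoint of the gap. Put $\delta_{l_0}=\delta:=\exp(-e^M)\le e^{-R}$ and $\delta_{l+1}=\delta_l^B$, for a new large constant $B$.

By {\bf Lemma \ref{fiber}}, $S_{\ge m}=\pi^{-1}(Y_{\ge m})$. So each of $\dist(p,S_{\ge m})$ and $\dist(\pi(p),Y_{\ge m})$ is bounded by a constant times a power of the other. For large $R_0$, it follows that $\pi(\gamma)$ has distance at least $\delta$ from $Y^{l_0-1}$, and that all its points have distance less than $\delta_{l_1+1}$ from $Y^{l_1}$.

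We prove by descending induction on $l$ that
\[
|\Err_m(\gamma')|\le\delta_l\,(L(\gamma')+1)
\]
for every subpath $\gamma'$ whose image has distance at least $\delta_l$ from $Y^{l-1}$. The case $l=l_1+1$ is vacuous, and the case $l=l_0$ is the proposition.

Put $r=\delta_l^A$, with $A$ so large that $Cr^c\le\delta_l/2$ in {\bf Lemma \ref{short}}. Cut $\gamma'$ into at most $r^{-A_1}L(\gamma')+1$ pieces of length less than $r^{A_1}$. In each piece, mark the first and last points whose images are within $\delta_{l+1}$ of $Y^l$, if there are any. Between these points, {\bf Lemma \ref{short}} applies with $\eta=\delta_{l+1}$, by Step 1. The induction hypothesis applies to the at most two remaining parts. Summing, we get
\[
|\Err_m(\gamma')|\le\tfrac12\delta_lL(\gamma')+C\delta_{l+1}^c\big(r^{-A_1}L(\gamma')+1\big).
\]
This is enough when $B$ is large.
\end{proof}

Applied to a constant path, the proposition shows that the choice of sector changes $f_m$ by at most $e^{-w_m(\mu)}$.

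\section{The Distance up to a Bounded Error}

\subsection{The lower bound}
Define $\tmu:S^\circ\to\bbR^n$ by
\[
\langle\varpi_m,\tmu\rangle:=\begin{cases}f_m&\text{if }w_m(\mu)\ge R_0,\\ \langle\varpi_m,\mu\rangle&\text{otherwise,}\end{cases}
\qquad\text{and put}\quad\rr:=|\tmu|.
\]
By \eqref{gram2}, $\tmu=\mu+O(1)$. For $I\subset\{1,\dots,n\}$, let $\Pi_I$ be the orthogonal projection onto the span of the $\varpi_m$ with $m\in I$. This span is the common kernel of the $w_m$ with $m\notin I$, so
\begin{equation}\label{perp}
|x-\Pi_Ix|\le C_1\max\nolimits_{m\notin I}|w_m(x)|
\end{equation}
for a constant $C_1\ge1$.

Suppose that a path $\gamma$ from $p$ to $q$ has a gap $R\ge R_0$ at every $m\in I$. If $\sum_{m\in I}a_m\varpi_m$ is a unit vector, then {\bf Proposition \ref{gram}}, applied to the indices $j(m)$, gives $|\sum a_m\omega_m|\le1+Ce^{-cR}$. By {\bf Proposition \ref{int}},
\begin{equation}\label{proj}
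|\Pi_I(\tmu(q)-\tmu(p))|\le L(\gamma)+Ce^{-cR}(L(\gamma)+1).
\end{equation}

\begin{lem}\label{coarse}
The oscillation of $\mu$ along paths of length at most $1$ is bounded.
\end{lem}

\begin{proof}
Suppose that $\mu$ moves by a very large amount $\Lambda_0$ along such a path, and put $\Lambda_{i+1}=\Lambda_i/8C_1$. We construct nested subpaths $\gamma_i$ and sets $I_i$ with $i$ elements. The path $\gamma_i$ will have a gap $R_0$ at every $m\in I_i$. Along it, $\mu$ will stay within $\Lambda_i$ of its value at one endpoint, with equality at the other endpoint. For $i=0$ this is clear.

Given $\gamma_i$, by \eqref{perp} and \eqref{proj} there is $m\notin I_i$ for which $w_m(\mu)$ changes by at least $\Lambda_i/2C_1$ between the endpoints. So $w_m(\mu)\ge4\Lambda_{i+1}$ at one endpoint. Follow $\gamma_i$ from there until $\mu$ has moved by $\Lambda_{i+1}$. The resulting path $\gamma_{i+1}$ has a gap $2\Lambda_{i+1}\ge R_0$ at $m$, and we put $I_{i+1}=I_i\cup\{m\}$. For $i=n$ there is no such $m$, a contradiction.
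\end{proof}

Let $P_R$ be the nearest point projection onto $\{x:w_m(x)\ge R\text{ for all }m\}$. It is a translate of Langlands' retraction onto a Weyl chamber, and is Lipschitz in $(x,R)$. Regarding the $w_m$ as vectors, we have
\begin{equation}\label{KKT}
P_Rx=x+\sum\kappa_mw_m,\qquad\kappa_m\ge0,\qquad\kappa_m=0\ \text{ if }w_m(P_Rx)>R.
\end{equation}
Since $\langle w_m,w_l\rangle\le0$ for $m\ne l$, the inequality $w_m(P_Rx)>R$ implies $w_m(x)>R$.

Let $x=\tmu(p)$ and $R\ge1$. The point $\mu(p)+R\sum\varpi_m$ lies in the target of $P_R$, and $\langle P_Rx,P_Rx-x\rangle=R\sum\kappa_m$. Hence
\begin{equation}\label{move}
|P_Rx-x|\le CR,\qquad|P_Rx|^2-|x|^2=O(R^2).
\end{equation}

\begin{thm}\label{lower}
For all large $R$ and all $p,q\in S^\circ$,
\[
|P_R\tmu(p)-P_R\tmu(q)|\le d_{WP}(p,q)+C/R .
\]
In particular, $|\mu(p)-\mu(q)|\le d_{WP}(p,q)+C$.
\end{thm}

\begin{proof}
Cut a path from $p$ to $q$ at points $p=q_0,\dots,q_N=q$ into pieces of lengths $L_i\in[\frac12,1]$. If its length is at most $1$, take $N=1$. Put
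\[
\rho_i=R+A\log\big(1+\min(i,N-i)/R\big).
\]
For large $A$, we have $\sum_ie^{-c\rho_i}\le C/R$ and $\sum_i(\rho_{i+1}-\rho_i)^2\le C/R$.

Fix $i$. For $s\in[0,1]$, let $x(s)$ and $\rho(s)$ run linearly from $\tmu(q_i)$ and $\rho_i$ to $\tmu(q_{i+1})$ and $\rho_{i+1}$. The curve $z(s)=P_{\rho(s)}x(s)$ is Lipschitz. At an interior point where it is differentiable, put $I=\{m:w_m(z)>\rho\}$.

For $m\in I$, the coefficient $\kappa_m$ vanishes nearby, so $\Pi_I\dot z=\Pi_I\dot x$. For $m\notin I$, the function $w_m(z)-\rho\ge0$ has a minimum, so $w_m(\dot z)=\dot\rho$. By \eqref{perp},
\[
|\dot z|^2\le|\Pi_I\dot x|^2+C_1^2\dot\rho^2 .
\]
For $m\in I$ we have $w_m(x)>\rho$. So by {\bf Lemma \ref{coarse}}, the $i$-th piece has a gap $\rho_i-C$ at $m$. Then \eqref{proj} gives $|\Pi_I\dot x|\le L_i+Ce^{-c\rho_i}$. Since $L_i\ge\frac12$ or $\dot\rho=0$, we obtain
\[
|P_{\rho_{i+1}}\tmu(q_{i+1})-P_{\rho_i}\tmu(q_i)|\le L_i+Ce^{-c\rho_i}+C(\rho_{i+1}-\rho_i)^2 .
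\]
Sum over $i$, and note that $\rho_0=\rho_N=R$. The last assertion follows from \eqref{move} with $R$ fixed.
\end{proof}

\subsection{The cone}
By the triangle inequality in $\bbR^n$, we have $d_\cC(a,a')\ge|\mu(a)-\mu(a')|$, with equality in a chamber. For the same reason, it suffices to use chains in which each chamber occurs at most once. Truncating all coordinates at a large constant preserves the chambers and the values of $\mu$ on a nearly minimizing chain. So the infimum defining $d_\cC$ is attained.

\begin{thm}\label{cone}
We have $|d_{WP}(p,q)-d_\cC(u(p),u(q))|\le C$ for all $p,q\in S^\circ$.
\end{thm}

\begin{proof}
A fiber of $u$ lies in a torus bundle over a fixed compact part of a connected stratum. So the fibers have bounded diameter in a metric of Poincar\'e type. Let $\mathfrak c$ be a chamber, and take the corresponding sector in the chart centered on its stratum. Every $p\in u^{-1}(\mathfrak c)$ is then at bounded distance from a point of this sector with $\log y_i=u_i(p)+O(1)$. By {\bf Corollary \ref{upper}} and {\bf Theorem \ref{lower}},
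\begin{equation}\label{siegel}
d_{WP}(p,q)=|\mu(u(p))-\mu(u(q))|+O(1)\qquad\text{for }p,q\in u^{-1}(\mathfrak c).
\end{equation}

Lift a minimizing chain to $S^\circ$. It has a bounded number of steps, so \eqref{siegel} gives $d_{WP}\le d_\cC+C$.

Conversely, take any path from $p$ to $q$. The finitely many closed sets $u^{-1}(\mathfrak c)$ cover $S^\circ$. Starting from $p$, pass repeatedly to the last point of the path which shares one of these sets with the current point. No set is used twice, so we reach $q$ in a bounded number of steps. By \eqref{siegel}, the length of the path is at least $d_\cC(u(p),u(q))-C$.
\end{proof}

The vertex of $\Sigma$ lies in every chamber, so $d_\cC(0,a)=|\mu(a)|$. This completes the proof of {\bf Theorem \ref{A}}.

\section{The Distance up to a Vanishing Error}

\subsection{The horofunction boundary}
We first sharpen {\bf Corollary \ref{upper}}. Write $t'=(t_i)_{i>k}$.

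\begin{lem}\label{sharp}
Let $\xi$ be a unit vector with all $w_m(\xi)\ge0$. Let $\gamma(s)$, $2\le T\le s\le T'$, be a path in a sector. Suppose that $w_m(\mu(\gamma(s)))\ge A\log s$ whenever $w_m(\xi)>0$, where $A$ is a large constant. Put
\[
\cE=\Big|\sum\dot\sigma_j\varpi_{d_j}-\xi\Big|+\sum|\dot\sigma_j|\tau_j^{1/2}+|\dot x|+|\dot t'| .
\]
Then
\[
L(\gamma)\le\big\langle\xi,\tmu(\gamma(T'))-\tmu(\gamma(T))\big\rangle+\frac CT+C\int_T^{T'}\cE^2\,ds .
\]
\end{lem}

\begin{proof}
Put $X=\sum w_m(\xi)\nu_{j(m)}$. The indices which occur have $\tau_{j(m)}\le s^{-4}$. By {\bf Corollary \ref{upper}}, $|\dot\gamma-X|\le C(\cE+s^{-2})$. By {\bf Proposition \ref{gram}},
\begin{align*}
|\dot\gamma|\le\tfrac12(1+|\dot\gamma|^2)&=g_{WP}(X,\dot\gamma)+\tfrac12|\dot\gamma-X|^2+\tfrac12(1-|X|^2)\\
&\le\sum w_m(\xi)\,\omega_m(\dot\gamma)+C(\cE^2+s^{-2}).
\end{align*}
Now integrate. We apply {\bf Lemma \ref{coarse}} and {\bf Proposition \ref{int}} on consecutive pieces with $\int(1+|\dot\gamma|)\,ds=1$, the last one possibly shorter. The errors add up to at most $CT^{-2}+C\int s^{-2}(1+|\dot\gamma|)\,ds$, and $|\dot\gamma|\le C(1+\cE^2)$.
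\end{proof}

We also need an elementary fact about $\cC$. Write $|a|=d_\cC(0,a)$. If $|a|$ is large, then
\begin{equation}\label{angle}
d_\cC(a,a')\le|a'|-|a|+C\quad\Longrightarrow\quad d_\cC\Big(\frac a{|a|},\frac{a'}{|a'|}\Big)\le\frac{C'}{\sqrt{|a|}} .
\end{equation}
Indeed, along a minimizing polygon parametrized by length $s$, the radius $\rho$ satisfies $\int(1-\dot\rho)\le C$, and hence $\rho\ge|a|+s-C$. Its radial projection has length $\int\rho^{-1}\sqrt{1-\dot\rho^2}$, and the Cauchy--Schwarz inequality gives \eqref{angle}.

\begin{thm}\label{horo}
For $p\in S^\circ$ and $\zeta\in\partial\cC$, the limit $\Theta_\zeta(p)$ of $d_{WP}(p,q)-\rr(q)$ as $q\to\zeta$ exists. The map $\zeta\mapsto\Theta_\zeta-\Theta_\zeta(p_0)$ is a homeomorphism from $\partial\cC$ onto the horofunction boundary.
\end{thm}

\begin{proof}
Fix $p$. The function $\Theta=d_{WP}(p,\cdot)-\rr$ is bounded, by {\bf Theorem \ref{A}}. By {\bf Theorem \ref{lower}} and \eqref{move},
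\begin{equation}\label{cont}
|\Theta(q)-\Theta(q')|\le2d_{WP}(q,q')+o(1)\quad\text{as }\rr(q),\rr(q')\to\infty .
\end{equation}
A \emph{ray} is a path in a sector with $x$ and $t'$ constant and $\sigma(s)=\sigma(0)+sa$, where all $a_j\ge0$ and $\xi=\sum a_j\varpi_{d_j}$ is a unit vector. Its direction is a point of a chamber of $\Sigma$, and so defines a point of $\partial\cC$.

{\bf Step 1: $\Theta$ converges along rays.} For large $s$, keep in $\xi=\sum w_m(\xi)\varpi_m$ only the terms with $w_m(\xi)s\ge2A\log s$, and normalize. The resulting unit vector $\xi_s$ changes at most $n$ times, and $|\xi_s-\xi|\le Cs^{-1}\log s$. Since $\tmu(\gamma(s))=s\xi+O(1)$, we have $\langle\xi_s,\tmu\rangle=\rr+O(s^{-1}\log^2s)$ at $\gamma(s)$. Also $\int_T^\infty a_j^2e^{-a_js/2}\,ds\le C/T$. Applying {\bf Lemma \ref{sharp}} on the intervals where $\xi_s$ is constant, we get
\begin{equation}\label{mono}
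\Theta(\gamma(T'))\le\Theta(\gamma(T))+CT^{-1}\log^2T\qquad(T'\ge T\ge C).
\end{equation}
Here $C$ depends only on a bound for $\sigma(0)$. So $\Theta$ has a limit along $\gamma$.

{\bf Step 2: the limit depends only on the point of $\partial\cC$.} Let $\gamma,\gamma'$ be rays in one sector with the same $\xi$. On $[T,2T]$, consider $(1-\chi)\gamma+\chi\gamma'$ in the coordinates $(\sigma,x,t')$, where $\chi=\sin^2\big(\frac\pi2(\frac sT-1)\big)$.

Every term of $\cE$ is $O(1/T)$, except the terms $|\dot\sigma_j|\tau_j^{1/2}$ for which exactly one of $a_j,a_j'$ vanishes. If for instance $a_j=0$, then $\sigma_j=s\chi a_j'+O(1)$, and
\[
\int\dot\sigma_j^2\tau_j\,ds\le\frac CT\int(1+T\chi)e^{-cT\chi}\,ds=O(T^{-1/2}).
\]
Along both rays, $\rr-\langle\xi,\tmu\rangle\to0$. By {\bf Lemma \ref{sharp}} and symmetry, the two limits are equal.

Now fix a direction $\hat a\in\Sigma$, interior to the orthant of a connected stratum $E_K^\circ$. In a given chart, all sectors having this direction contain the ray $\log y_i=s\hat a_i+C$. So each chart gives one limit. Suppose that a point of $E_K^\circ$ is interior to two charts. Their coordinates $z_i$, for $i\in K$, differ by bounded functions. So the two charts contain rays of direction $\hat a$ ending at this point, whose Poincar\'e distance tends to $0$. By \eqref{cont} and the connectedness of $E_K^\circ$, the limit depends only on $\hat a$.

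Within a chamber, the limit depends only on $\mu(\hat a)$. Since the infimum defining $d_\cC$ is attained, it depends only on the image $\zeta$ of $\hat a$. Call it $\Theta_\zeta(p)$.

{\bf Step 3: $\limsup\Theta(q_i)\le\Theta_\zeta(p)$ if $q_i\to\zeta$.} We may assume that the $q_i$ lie in one sector. By {\bf Corollary \ref{upper}}, lowering the $\sigma_j$ with $d_j=0$ to at most $\rr(q_i)$ moves $q_i$ by $o(1)$. After this, $q_i$ lies on a ray $\gamma_i$ with $\sigma(0)$ and $a$ bounded. A subsequence of these rays converges to a ray $\gamma$ of direction $\zeta$. By \eqref{mono} and \eqref{cont}, $\limsup\Theta(q_i)\le\Theta(\gamma(T))+o(1)$ as $T\to\infty$.

{\bf Step 4: $\liminf\Theta(q_i)\ge\Theta_\zeta(p)$.} Put $\xi=\mu(\zeta)$; the constants may now depend on $\zeta$. Fix a large $T$. Take paths from $p$ to $q_i$ of length $d_{WP}(p,q_i)+o(1)$, and let $p_i$ be the point reached after length $T$. By {\bf Theorem \ref{cone}} and \eqref{angle}, $u(p_i)$ is within $C\sqrt T$ of $T\zeta$ for large $i$.

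There are finitely many chambers, with closed images in $\cC$. So any sector containing $p_i$ has $\zeta$ among its directions. Moreover, $w_m(\mu(p_i))\ge cT$ whenever $w_m(\xi)>0$. Follow the ray which leaves $p_i$ at time $T$ with $a_{j(m)}=w_m(\xi)$ and all other $a_j=0$. It has direction $\zeta$, and $\cE\le Ce^{-cs}$ along it. {\bf Lemma \ref{sharp}} gives
\[
\Theta_\zeta(p)\le d_{WP}(p,p_i)-\langle\xi,\tmu(p_i)\rangle+C/T .
\]

Next take $R=\sqrt T$. By \eqref{KKT} and \eqref{move}, $\langle\xi,P_R\tmu(p_i)\rangle=\langle\xi,\tmu(p_i)\rangle$. As $i\to\infty$, the vector $P_R\tmu(q_i)$ has norm $\rr(q_i)+o(1)$, and its direction tends to $\xi$. So {\bf Theorem \ref{lower}} gives
\[
d_{WP}(p_i,q_i)\ge\rr(q_i)-\langle\xi,\tmu(p_i)\rangle-C/\sqrt T-o(1).
\]
Combine the two inequalities, and let $i\to\infty$ and then $T\to\infty$. This proves that the limit exists.

{\bf Step 5.} A diagonal argument shows that $\Theta_\zeta(p)$ is continuous in $\zeta$. Since $\partial\cC$ is compact, every horofunction has the form $\Theta_\zeta-\Theta_\zeta(p_0)$. Suppose that $\Theta_\zeta-\Theta_{\zeta'}$ is constant. For $p$ with $u(p)=T\zeta$, {\bf Theorem \ref{cone}} gives $\Theta_\zeta(p)=-T+O(1)$, and so the same holds for $\Theta_{\zeta'}(p)$. By \eqref{angle}, $d_\cC(\zeta,\zeta')\le C/\sqrt T$ for all large $T$. Thus $\zeta=\zeta'$. The map is a continuous bijection from a compact space to a Hausdorff space, hence a homeomorphism.
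\end{proof}

\subsection{Applications on two parameter families}
Suppose that $s\in E_1\cap E_2$ lies on no other divisor. Let $d_1$ be the degree of $E_1^\circ$ and let $d=d(s)$. Near $s$, for $y_1\ge y_2$ and arbitrary $x_1,x_2$, {\bf Theorem \ref{A}} reads
\[
d_{WP}(p_0,p)=\sqrt{d_1\log^2y_1+(d-d_1)\log^2y_2}+O(1).
\]
For threefolds, this gives the distance for the full metric in each of the nine cases of dominant polynomials listed in \cite[\S3.1]{Lee}. The coefficients of those polynomials affect only the bounded term.

We end by showing that the geometric input of {\bf Section 3} cannot be omitted.

\begin{example}\label{hilbert}
Let $S^\circ$ be a Hilbert modular surface of neat level, with coordinates $z_1,z_2$ on its universal cover. Let $U_1,U_2$ be its two standard real variations of weight one.

For $V=U_1$, every cusp divisor has degree $1$, and $g_{WP}=|dz_1|^2/y_1^2$. The lattice has dense orbits in the first factor, so $d_{WP}$ vanishes identically.

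For $V=\mathrm{Sym}^2U_1\otimes U_2$, the metric $2|dz_1|^2/y_1^2+|dz_2|^2/y_2^2$ is nondegenerate and complete, and every cusp divisor has degree $3$. Put $\rho=\frac12\log(y_1y_2)$ near the cusp at infinity. Then $|\mu|=\sqrt3\,\rho+O(1)$. The level sets of $\rho$ have bounded diameter, and the minimum of $(2a_1^2+a_2^2)^{1/2}$ subject to $a_1+a_2=2\rho$ is $\sqrt{8/3}\,\rho$. So the distance from a fixed point is $\sqrt{8/3}\,\rho+O(1)$, and the conclusion of {\bf Theorem \ref{A}} fails. The shortest paths wind around the cycle of cusp curves, along which no normalization as in {\bf Proposition \ref{norm}} exists.
\end{example}

\end{document}
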